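\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ket}[1]{|#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{The quantum limit on the sample complexity\\ of multi-reference alignment and cryo-EM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radiation damage limits what a microscope can learn from one molecule, so cryo-electron microscopy (cryo-EM) pools many copies in unknown orientations. For images in Gaussian noise, the number of copies needed grows like $1/\SNR^3$ at low signal-to-noise ratio (SNR), whichever estimator is used. We determine how many are needed when the measurement itself may be chosen freely. We model a molecule as a phase object that each traversal may destroy, and we allow every quantum protocol, including adaptive, entangled, multi-pass and interaction-free ones. For generic signals in multi-reference alignment (MRA) and in cryo-EM, the optimal sample complexity is $1/\SNR^2$. More generally, an orbit recovery problem that needs $k$ moments, and so costs $1/\SNR^k$ in Gaussian noise, costs $1/\SNR^{\lceil k/2\rceil}$. This limit is attained by counting coincidences of unentangled electrons. For MRA with broadband signals of length $d$ and small error $\eps$, the answer is $d/(\SNR^2\eps^2)$ up to absolute constants, a factor $d/\SNR$ below the Gaussian rate.
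\end{abstract}

\section{Introduction}

A lower bound on sample complexity concerns a particular experiment. It says that no estimator can do better with the data at hand, and it leaves open whether better data could have been taken from the same specimens. This distinction matters in cryo-EM. There, a basic source of noise is the small number of electrons that a molecule tolerates before it is destroyed~\cite{Hen95}, and the experimenter decides how those electrons are prepared and detected.

The usual description of the problem is an \emph{orbit model}. A compact group $G$ acts orthogonally on $\R^p$, and $A:\R^p\to\R^d$ is a known linear map. The $n$ copies of an unknown molecule $\theta\in\R^p$ have clean images
\begin{equation}\label{eq:orbit}
X_m=Ag_m\theta,\qquad m=1,\dots,n,
\end{equation}
where the hidden poses $g_m$ are independent and Haar distributed. Error is measured by $\rho(\theta,\tau)=\min_g\|\theta-g\tau\|$. In MRA, $G=\Z_d$ acts by cyclic shifts and $A$ is the identity. In cryo-EM, $G=\mathrm O(3)$ and $A$ is a tomographic projection. For images observed in white Gaussian noise, Perry, Weed, Bandeira, Rigollet and Singer~\cite{PWB19} proved that a generic MRA signal requires order $1/\SNR^3$ copies, against $1/\SNR$ when the poses are known. The same exponent holds in cryo-EM~\cite{BBK23,FLS24,BBE26}.

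In this paper we replace the noise model by a model of the interaction. An electron that crosses pixel $x$ of molecule $m$ destroys that molecule with probability $\gamma\in(0,1/2]$. Otherwise it acquires the phase $\varphi X_m(x)$, where $\varphi>0$ is known. Formally, the instrument has an arbitrary quantum memory and a path register, with one basis state for each pair $(m,x)$ and one that bypasses the specimen. Let $\Pi_{m,x}$ be the projection onto the path $(m,x)$ while molecule $m$ is intact, and let $\Pi_{m,x}=0$ afterwards. A \emph{pass} is the measurement with Kraus operators
\begin{equation}\label{eq:pass}
K_\varnothing=I+\sum_{m,x}\big(\sqrt{1-\gamma}\,e^{i\varphi X_m(x)}-1\big)\Pi_{m,x},
\qquad K_{m,x}=\sqrt\gamma\,\Pi_{m,x}.
\end{equation}
The outcome is announced, and the outcome $(m,x)$ destroys molecule $m$.

A \emph{microscope} is any finite sequence of passes, separated by arbitrary quantum operations that may depend on earlier outcomes, and followed by a measurement. The number of passes is unrestricted. A microscope may entangle its electrons, revisit a molecule, or address many molecules in superposition. For $\Theta\subset\R^p$, let $n^*(\Theta,\eps)$ be the least $n$ for which some microscope outputs $\tilde\theta$ with $\rho(\tilde\theta,\theta)\le\eps$ with probability at least $0.9$, for every $\theta\in\Theta$.

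A molecule survives about $1/\gamma$ traversals, over which an electron can collect a phase of order $\varphi/\gamma$. We therefore set
\[
\sigma=\gamma/\varphi,\qquad \SNR=1/\sigma^2 .
\]
With this normalization and no hidden poses, $n^*\asymp 1/(\SNR\,\eps^2)$, as in Gaussian noise. This is the case $k=1$ of our results and is essentially due to~\cite{MMP01}.

Our main result determines $n^*$ at low SNR for every orbit model. If $k$ moments of~\eqref{eq:orbit} are needed to identify the molecule, then every microscope needs order $1/\SNR^{\lceil k/2\rceil}$ copies, and a simple interferometer succeeds with that many. For generic MRA and cryo-EM the exponent is $2$. Thus, of the two extra powers of $1/\SNR$ found in~\cite{PWB19}, one is due to the detector and the other cannot be removed by any instrument in this model. For MRA we also find the exact dependence on the dimension, which is linear.

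\section{Overview}
This section places the results among earlier work and explains where the exponent comes from.

\subsection{Existing results}
In Gaussian noise, a problem that needs $k$ moments costs $1/\SNR^k$ copies~\cite{PWB19,APS18,BBK23}. The known routes to $1/\SNR^2$ add an assumption under which two moments suffice, such as sparsity~\cite{BKK23} or non-uniform poses~\cite{ABL19}. We keep the signals and the poses unchanged and vary the measurement.

Quantum electron microscopes have been proposed as a way to reduce damage~\cite{KHK16,JKK17}. For a fixed object, their limits go back to Massar, Mitchison and Pironio~\cite{MMP01}; see also~\cite{DM14}. These authors show that $1/\gamma$ passes per electron are optimal up to constants. Their lower bound tunes the phase of the absorption amplitude to cancel a first-order term, and we use an operator-valued form of that device. Applied directly to~\eqref{eq:orbit}, bounds of this kind give only $1/\SNR$.

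The closest precedent for the exponent $\lceil k/2\rceil$ is in optical superresolution. Tsang~\cite{Tsa17,Tsa19} and Zhou and Jiang~\cite{ZJ19} showed that sorting photons by spatial mode yields the same kind of gain for the moments of a small incoherent source, and that no measurement of the arriving light does better. Our protocol adapts their idea, and our matching of low-degree polynomials corresponds to the factorization of the moment matrix in~\cite{Tsa19}. Their lower bounds concern independent copies of a given state. A microscope can feed what it has collected from one molecule into the probe for the next, and Section~\ref{sec:damage} shows that this can change the exponent. The main difficulty here is to prove that damage prevents such a gain.

\subsection{The method of invariants in the dark field}
Write $T^{(j)}(\theta)=\E\,(Ag\theta)^{\otimes j}$. An interferometer balanced between its two output ports returns a sign with mean about $X(x)/\sigma$ and variance about $1$. This is the counterpart of one Gaussian measurement. The product of three such signs estimates an entry of $T^{(3)}$ with variance of order $\sigma^6$.

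Now tune the interferometer so that one port is dark when the specimen is absent. A click at that port has probability of order $1/\sigma^2$, and this probability is quadratic in $X$. Since a rare event has variance close to its mean, one electron now measures a product of \emph{two} pixels with variance of order $\sigma^2$. A moment of order $k$ then takes $\lceil k/2\rceil$ electrons.

\subsection{Non-generic signals and heterogeneity}
We say that a compact set $\Theta$ has \emph{order} $k\ge1$ if $T^{(1)},\dots,T^{(k)}$ separate the orbits in $\Theta$ and $T^{(1)},\dots,T^{(k-1)}$ do not. Theorems~\ref{thm:lower} and~\ref{thm:upper} give the exponent for every such set, with no genericity assumption. They cover symmetric molecules and signals with vanishing Fourier coefficients. They also cover equal-weight mixtures of $K$ conformations, which form an orbit model for the group $G^K\rtimes S_K$~\cite{BBK23}. For sets of order $2$ the cost is $1/\SNR$, the same as with known poses.

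\subsection{Connections to experiment}
The model is idealized. Damage is sudden and memoryless, the specimen is a pure phase object, and the optics are perfect. Imperfect optics only restrict the microscope, so the lower bounds still apply. The upper bounds need the leakage into the dark port to be $O(\SNR)$, and we make no claim that present instruments achieve this.

\subsection{Notation}
The letters $c,C$ denote positive constants that may change from line to line. They never depend on $n$, $\gamma$ or $\varphi$. We write $a\asymp b$ if $cb\le a\le Cb$. The number $B$ bounds $\|X\|_\infty$ for all images under consideration, and $\TV$ is the total variation distance.

\section{Fundamental limitations}

\subsection{Lower bounds for sample complexity}
Our first theorem applies to any two molecules with matching moments.

\begin{theorem}\label{thm:lower}
Fix an orbit model, $k\ge1$, $\theta\in\R^p$ and $R>0$. There is $c>0$ with the following property. Suppose that $\|\tau\|\le R$, $\rho(\theta,\tau)>0$ and $T^{(j)}(\tau)=T^{(j)}(\theta)$ for all $j<k$. Then every microscope that decides between $\theta$ and $\tau$, correctly with probability at least $0.9$ under each, uses
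\[
n\ge c\,\frac{\sigma^{2\lceil k/2\rceil}}{\rho(\theta,\tau)^2}
\]
molecules. This holds for all $\varphi>0$ and $\gamma\in(0,1/2]$, and for any number of passes.
\end{theorem}

The proof, in Appendix~\ref{app:lower}, treats each hidden pose as a quantum register that the microscope cannot read. It bounds all the information gained by a quadratic form in the amplitudes for \emph{destroying} the molecules. When moments match, this form vanishes on polynomials of low degree in the image. Damage forces the amplitudes to be analytic and bounded in a strip of width proportional to $\sigma$, however many passes are made, so they are close to such polynomials.

\subsection{The role of damage}\label{sec:damage}
One might expect a limit on the exposure to have the same effect as damage. It does not. Suppose that $\gamma=0$, that each pass addresses one molecule according to a fixed schedule, and that each molecule is addressed at most $Q$ times. The noise level is now $\sigma=1/(Q\varphi)$.

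\begin{theorem}\label{thm:nodamage}
In this damage-free model, let $\Theta$ have order $k$ and let $Q\ge k$. For every sufficiently small fixed $\eps$, we have $n^*(\Theta,\eps)\asymp\sigma^k$ as $\sigma\to\infty$.
\end{theorem}

For $k=3$ the cost is $1/\SNR^{3/2}$. The protocol stores one qubit in the three-qubit repetition code. Error correction removes the first-order effect of each pose, while the third moment accumulates as a logical rotation over many molecules. Such rotations are familiar from the study of coherent errors~\cite{GD18}; see~\cite{KPK26} for other uses of quantum memory in sensing correlations. In particular, Theorem~\ref{thm:lower} cannot follow from moment matching and a count of passes alone.

\section{Optimal recovery via coincidence counting}\label{sec:upper}

Let $t_0=\lfloor1/\gamma\rfloor$, $a=t_0\varphi$ and $q=(1-\gamma)^{t_0}$, so that $1/(2\sigma)\le a\le1/\sigma$ and $q\ge1/4$. An \emph{exposure} of a molecule consists of $t_0$ passes of one electron, followed by a filter that transmits the bypass with amplitude $\sqrt q$. It succeeds if the molecule survives and the electron is transmitted. Success has probability $q$, whatever the input state and the image $X$. On success, the path through pixel $x$ is multiplied by $e^{iaX(x)}$ relative to the bypass.

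On the qubit formed by the bypass and one pixel, a successful exposure is the gate $V_x=\operatorname{diag}(1,e^{iaX(x)})$. Exchanging the two arms gives $V_x^{-1}$ up to a global phase. Write $\ket\pm=(\ket0\pm\ket1)/\sqrt2$.

\medskip
\noindent\fbox{\parbox{.97\textwidth}{
{\bf Coincidence counting.}

{\sf Input:} One fresh molecule and pixels $x_1,\dots,x_j$.

{\sf Output:} A number $Z$.
\begin{itemize}
\item[$\blacktriangleright$] Split the pixels into pairs, with one left over if $j$ is odd.
\item[$\blacktriangleright$] For each pair $(x,y)$, draw a uniform sign $s$ and measure $V_y^sV_x\ket+$ in the basis $\ket\pm$. Score $2s$ for the outcome $\ket-$ and $0$ otherwise.
\item[$\blacktriangleright$] For a leftover pixel $x$, measure $V_x\ket+$ in the basis $(\ket0\pm i\ket1)/\sqrt2$. Score $\pm1$.
\item[$\blacktriangleright$] If an exposure failed, output $0$. Otherwise output $(qa)^{-j}$ times the product of the scores.
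\end{itemize}}}
\medskip

Let $S^{(j)}(\theta)=\E\,(a^{-1}\sin aX)^{\otimes j}$, where the sine is applied entrywise to $X=Ag\theta$.

\begin{lemma}\label{lem:count}
We have $\E Z=S^{(j)}(\theta)_{x_1\dots x_j}$ and $\E Z^2\le C\sigma^{2\lceil j/2\rceil}$, where $C$ depends only on $j$ and $B$.
\end{lemma}
\begin{proof}
Given $X$ and the success of all $j$ exposures, the scores are independent. Put $\alpha=aX(x)$ and $\beta=aX(y)$. A pair gives $\ket-$ with probability $\sin^2((\alpha+s\beta)/2)\le a^2B^2$. Its score therefore has second moment at most $4a^2B^2$ and mean
\[
\sin^2\frac{\alpha+\beta}2-\sin^2\frac{\alpha-\beta}2=\sin\alpha\sin\beta .
\]
A leftover score has mean $\sin\alpha$ and second moment $1$. Since all exposures succeed with probability $q^j$, the mean is as claimed and $\E Z^2\le q^{-j}a^{-2j}(4a^2B^2)^{\lfloor j/2\rfloor}$.
\end{proof}

Write $T=(T^{(1)},\dots,T^{(k)})$ and $S=(S^{(1)},\dots,S^{(k)})$. We divide the molecules evenly among the entries of $S$, average the outputs to obtain $\tilde S$, and let $\tilde\theta$ minimize $\|S(\cdot)-\tilde S\|$ over $\Theta$.

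\begin{theorem}\label{thm:upper}
Let $\Theta$ have order $k$. For every $\eps>0$ there is $C_\eps$ such that $\rho(\tilde\theta,\theta)\le\eps$ with probability at least $0.9$ whenever $\theta\in\Theta$, $\sigma\ge C_\eps$ and $n\ge C_\eps\sigma^{2\lceil k/2\rceil}$. If moreover
\begin{equation}\label{eq:stable}
\|T(\theta)-T(\tau)\|\ge c\,\rho(\theta,\tau)\qquad\text{for all }\theta,\tau\in\Theta,
\end{equation}
then $\sigma\ge C$ and $n\ge C\sigma^{2\lceil k/2\rceil}/\eps^2$ suffice, with $C$ independent of $\eps\in(0,1]$.
\end{theorem}

With Theorem~\ref{thm:lower}, this shows that every set of order $k$ satisfies
\[
n^*(\Theta,\eps)\asymp 1/\SNR^{\lceil k/2\rceil}\qquad\text{as }\SNR\to0,
\]
for each sufficiently small fixed $\eps$.

For cryo-EM we use the band-limited model of~\cite{FLS24,BBE26}. A real volume has Fourier transform
\[
\sum_{\ell=0}^L\sum_{s=1}^{N_\ell}\sum_{|u|\le\ell}\theta_{\ell su}\,z_s(r)Y_{\ell u},
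\]
where the $Y_{\ell u}$ are spherical harmonics and the $z_s$ are fixed, linearly independent, smooth radial profiles of compact support. Set $N_\ell=0$ for $\ell>L$. The projections lie in a finite-dimensional space, and $A$ records enough pixels to determine them. Here \emph{generic} means belonging to a certain open set of full measure.

\begin{corollary}\label{cor:main}
We have $n^*(\Theta,\eps)\asymp\sigma^4/\eps^2$, uniformly in large $\sigma$ and small $\eps$, in each of the following cases.
\begin{itemize}
\item[(a)] MRA with $d\ge3$, where $\Theta$ is a compact set with nonempty interior whose signals have no vanishing Fourier coefficient.
\item[(b)] Cryo-EM with $L\ge2$ and $N_0,\dots,N_L\ge4$, where $\Theta$ is a small closed ball around a generic volume.
\item[(c)] Cryo-EM with $L$ and $N_\ell$ as in (b) and $N_\ell-N_{\ell+2}\ge3$ for $\ell\le L$, where $\Theta$ is any compact set of generic volumes with nonempty interior.
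\end{itemize}
\end{corollary}

\section{High dimensions}\label{sec:dim}

The constants above depend on the model, and in particular on the number of pixels. For MRA we can determine this dependence. In this section and in Appendix~\ref{app:dim}, constants are absolute, and
\[
\|v\|^2=\frac1d\sum_x|v(x)|^2,\qquad \hat v_f=\frac1d\sum_xv(x)e^{-2\pi ifx/d},
\]
so that $\sum_f|\hat v_f|^2=\|v\|^2$. Put $\kappa=10^{-3}$. For $B\ge2$, define the class of \emph{broadband} signals
\[
\Theta_{d,B}=\big\{\theta\in\R^d:\ \|\theta\|\le2,\ \|\theta\|_\infty\le B,\ |\hat\theta_f|^2\ge\kappa/d\text{ for at least $99\%$ of }f\in\Z_d\big\}.
\]
A standard Gaussian vector belongs to this class with high probability when $B=2\sqrt{\log d}$.

\begin{theorem}\label{thm:dim}
There are absolute constants $c,C$ such that, for $d\ge C$, $\sigma\ge CB^2$ and $\eps\le c/\sqrt{\log d}$,
\[
c\,\frac{d\sigma^4}{\eps^2}\le n^*(\Theta_{d,B},\eps)\le C\,\frac{d\sigma^4}{\eps^2}.
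\]
The upper bound holds for all $\eps\le1$.
\end{theorem}

In Gaussian noise with the same total SNR, a signal with flat spectrum costs $d^2\sigma^6/\eps^2$ copies, as Dou, Fan and Zhou~\cite{DFZ24} proved for continuous shifts.

The protocol sends two electrons through each molecule. Each has a label in $\{*\}\cup\Z_d$ and a qubit that selects the arm, and starts in the state
\[
2^{-1/2}\Big(\ket*+d^{-1/2}\sum_x\ket x\Big)\otimes\ket+ .
\]
For the label $x$, one arm crosses pixel $x$. For the label $*$, that arm bypasses the specimen and is given the known phase $a$. After one exposure we keep the electron if its qubit is found in $\ket-$. If both electrons are kept, we write their labels in the Fourier basis and measure only the \emph{sum} $j\in\Z_d$ of the two frequencies, counting $*$ as frequency $0$.

The unknown shift multiplies the remaining state by a global phase, and so has no further effect. This step resembles the combination of states in Kuperberg's hidden shift algorithm~\cite{Kup05}. We then measure the remaining pure state along a random direction, as in~\cite{Sen06}. The analysis shows that two signals give similar data only if their phase differences nearly pass the linearity test of Blum, Luby and Rubinfeld~\cite{BLR93}, which forces the signals to be nearly shifts of one another. No quantum state is carried from one molecule to the next. We do not claim that the final classical estimator runs in polynomial time.

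\section{Concluding remarks}
We have determined the sample complexity of orbit recovery at low SNR when both the estimator and the instrument are optimized. Moments still govern the answer, but each power of $1/\SNR$ pays for two orders of moments. Under damage, entanglement and quantum memory do not improve the exponent reached by coincidence counting.

Several questions remain. We do not know the optimal dependence on resolution in cryo-EM, or whether the rate of Theorem~\ref{thm:dim} can be reached without a joint measurement of two electrons. It would also be useful to treat gradual damage and scattering by the surrounding ice, which will decide how much of the gain is available in practice.

\appendix
\section{Proof of lower bound}\label{app:lower}

Fix a microscope. By deferring measurements, we may assume that the operations between passes are unitaries controlled by a register that records the outcomes of the passes. This record is classical: it is never overwritten, and the final measurement is block diagonal with respect to it. Let $\mathcal H$ be the state space of the microscope, including the record.

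Let $X$ be a bounded random vector on a probability space $\Omega$, and give molecule $m$ the image $X(\omega_m)$. Put $\mathcal L=L^2(\Omega;\mathbb C)$ and regard $X(x)$ as a multiplication operator on $\mathcal L$. The state before pass $t$, viewed as a function of $(\omega_1,\dots,\omega_n)$, is a unit vector $\Psi_t\in\mathcal H\otimes\mathcal L^{\otimes n}$. Define the \emph{destruction amplitude}
\[
F_{m,x}=\bigoplus_t\sqrt\gamma\,\Pi_{m,x}\Psi_t .
\]
An operator on $\mathcal L$ applied to a vector indexed by $m$ always acts on the $m$th factor. For a family $\Delta=(\Delta_x)$ of operators on $\mathcal L$, put
\[
\cE_X(\Delta)=\sum_{m,x}\frac1\varphi\int_0^\varphi\big\|\Delta_xe^{isX(x)}F_{m,x}\big\|^2\,ds .
\]
Finally, let $P_X$ be the law of the output of the microscope.

\subsection{Comparing two hypotheses}

\begin{lemma}\label{lem:compare}
Let $X,X'$ be bounded random vectors on $\Omega$, and let $W$ be a unitary on $\mathcal L$ with $W\one=\one$. Put
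\[
\Delta_x=X'(x)W-WX(x),\qquad \Delta'_x=X(x)W^*-W^*X'(x).
\]
Then $\TV(P_X,P_{X'})^2\le2\sigma^{-2}\big(\cE_X(\Delta)+\cE_{X'}(\Delta')\big)$.
\end{lemma}

\begin{proof}
Primes denote quantities under $X'$. Choose self-adjoint operators $H_x$ with $\|H_x\|\le\pi$ and
\[
e^{iH_x}=e^{-i\varphi X(x)}W^*e^{i\varphi X'(x)}W,
\]
and set $U_x=e^{-i(1-\gamma)H_x/\gamma}$. Obtain $\Phi_t$ from $\Psi'_t$ in two steps. First apply $W^*$ to every factor of $\mathcal L^{\otimes n}$. Then apply $U_x$ to the $m$th factor in each branch whose record says that $m$ was destroyed at $x$. These operations commute with the final measurement, so the final $\Phi$ has output law $P_{X'}$. Also $\Phi_1=\Psi_1$, since $W\one=\one$.

No pass acts on the factor of a destroyed molecule. Hence $\Phi_t$ evolves according to~\eqref{eq:pass}, with the phase replaced by $W^*e^{i\varphi X'(x)}W$ and with $K_{m,x}$ replaced by $\sqrt\gamma\,\Pi_{m,x}U_x$. The operations between passes preserve inner products, so
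\begin{equation}\label{eq:step}
\langle\Psi_{t+1},\Phi_{t+1}\rangle=\langle\Psi_t,\Phi_t\rangle-\sum_{m,x}\big\langle\Pi_{m,x}\Psi_t,\ h(H_x)\Pi_{m,x}\Phi_t\big\rangle,
\end{equation}
where $h(s)=1-(1-\gamma)e^{is}-\gamma e^{-i(1-\gamma)s/\gamma}$. The choice of $U_x$ gives $h(0)=h'(0)=0$, and $|h''|\le1/\gamma$. Thus $|h(s)|\le\frac{\pi^2}{8\gamma}|e^{is}-1|^2$ on $[-\pi,\pi]$, and the spectral theorem yields
\begin{equation}\label{eq:form}
|\langle u,h(H_x)v\rangle|\le\frac1\gamma\Big(\|(e^{iH_x}-I)u\|^2+\|(e^{iH_x}-I)v\|^2\Big).
\end{equation}

Let $D_x=e^{i\varphi X'(x)}W-We^{i\varphi X(x)}$ and $D'_x=e^{i\varphi X(x)}W^*-W^*e^{i\varphi X'(x)}$. Then
\[
\|(e^{iH_x}-I)u\|=\|D_xu\|,\qquad\|(e^{iH_x}-I)W^*u\|=\|D'_xu\|.
\]
On the range of $\Pi_{m,x}$ molecule $m$ is intact, so there $\Phi_t$ differs from $\Psi'_t$ by $W^*$ on the $m$th factor and by record-controlled unitaries on the other factors. Summing~\eqref{eq:step} over $t$ and using~\eqref{eq:form}, we find that the final states satisfy
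\[
\TV(P_X,P_{X'})^2\le2\big(1-\Re\langle\Psi,\Phi\rangle\big)\le\frac2{\gamma^2}\sum_{m,x}\Big(\|D_xF_{m,x}\|^2+\|D'_xF'_{m,x}\|^2\Big).
\]
Duhamel's formula gives $D_x=i\int_0^\varphi e^{i(\varphi-s)X'(x)}\Delta_xe^{isX(x)}\,ds$. By Cauchy--Schwarz, $\sum_{m,x}\|D_xF_{m,x}\|^2\le\varphi^2\cE_X(\Delta)$. The primed terms are bounded in the same way.
\end{proof}

\subsection{Destruction amplitudes are nearly polynomial}
Let $Q_l$ be the orthogonal projection of $\mathcal L$ onto the complement of the polynomials in $X$ of degree less than $l$. In particular $Q_0=I$.

\begin{lemma}\label{lem:analytic}
Suppose that $\|X\|_\infty\le B$. Let $\Delta^1,\dots,\Delta^r$ be families of operators such that $\sum_f(\Delta^f_x)^*\Delta^f_x\preceq\Lambda^2Q_l$ for every $x$. Then
\[
\sum_f\cE_X(\Delta^f)\le16\,n\Lambda^2(8B/\sigma)^{2l}.
\]
\end{lemma}

\begin{proof}
Fix $m$ and the images of the other molecules. Substitute a vector $z\in\mathbb C^d$ for $X_m$ in~\eqref{eq:pass}, and let $\psi_t(z)$ be the resulting state before pass $t$. It is an entire function of $z$. If $\|\operatorname{Im}z\|_\infty\le\sigma/4$, then
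\[
(1-\gamma)|e^{i\varphi z_x}|^2\le(1-\gamma)e^{\gamma/2}\le1-\gamma/2 .
\]
Let $\nu_t$ be the squared norm of the part of $\psi_t(z)$ in which $m$ is intact. On paths that avoid $m$, a pass preserves the norm and leaves $m$ intact. Therefore
\[
\nu_{t+1}\le\nu_t-\frac\gamma2\sum_x\|\Pi_{m,x}\psi_t(z)\|^2 .
\]
Since $\nu_1=1$, summing over $t$ gives $\sum_x\|F_{m,x}(z)\|^2\le2$ throughout this strip.

For $0\le s\le\varphi$, put $F^s(z)=\bigoplus_xe^{isz_x}F_{m,x}(z)$. On the strip its norm is at most $\sqrt2e^{\gamma/4}\le2$. By Cauchy's estimate along the complex line through $z$, its homogeneous Taylor term of degree $j$ has norm at most $2(4\|z\|_\infty/\sigma)^j$. If $B\le\sigma/8$, it follows that on $[-B,B]^d$ the function $F^s$ is within $4(8B/\sigma)^l$ of a polynomial of degree less than $l$. If $B>\sigma/8$, the zero polynomial has this property. Averaging over all the images gives
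\[
\sum_x\|Q_le^{isX(x)}F_{m,x}\|^2\le16(8B/\sigma)^{2l}.
\]
Now average over $s$, sum over $m$, and use the hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Put $l=\lceil k/2\rceil-1$, so that $2l<k$. Move $\tau$ along its orbit so that $\|\theta-\tau\|=\rho(\theta,\tau)=:\delta$. Take $\Omega=G$, $X=Ag\theta$ and $X'=Ag\tau$.

The moments of $X$ and $X'$ agree through order $2l$. Hence $\pi(X)\mapsto\pi(X')$, for polynomials $\pi$ of degree at most $l$, is a well-defined isometry between subspaces of $\mathcal L$. We extend it to a unitary $W$ with $\|W-I\|\le C\delta$.

Choose real polynomials $\pi_1,\dots,\pi_r$ of degree at most $l$, depending only on $\theta$, such that the $u_i=\pi_i(X)$ form an orthonormal basis of the first subspace. The $u'_i=\pi_i(X')$ are orthonormal and $\|u_i-u'_i\|\le C\delta$. Start from $W_0=I$. Given $W_{i-1}$, compose it with the plane rotation that takes $W_{i-1}u_i$ to $u'_i$, or with the reflection along $u'_i$ if these vectors are opposite. This map fixes $u'_1,\dots,u'_{i-1}$, and $\|W_i-I\|\le2\|W_{i-1}-I\|+C\delta$. So $W=W_r$ has the required properties, and $W\one=\one$.

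For this $W$ we have $\|\Delta_x\|\le C\delta$. If $\deg\pi<l$, then
\[
\Delta_x\pi(X)=X'(x)\pi(X')-W\big(X(x)\pi(X)\big)=0 .
\]
Thus $\Delta_x^*\Delta_x\preceq C\delta^2Q_l$, and the same holds for $\Delta'$ with $X'$ in place of $X$. Lemmas~\ref{lem:compare} and~\ref{lem:analytic} give
\[
\TV(P_X,P_{X'})^2\le Cn\delta^2\sigma^{-2(l+1)}.
\]
A test that is correct with probability $0.9$ under both hypotheses forces $\TV\ge0.8$. \qed

\section{Proof of upper bounds}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:upper}}
By Lemma~\ref{lem:count} and Chebyshev's inequality, with probability at least $0.9$,
\begin{equation}\label{eq:fit}
\|S(\tilde\theta)-S(\theta)\|\le2\|\tilde S-S(\theta)\|\le C\sigma^{\lceil k/2\rceil}/\sqrt n .
\end{equation}
On bounded intervals, the function $a^{-1}\sin(ay)-y$ and its derivative are $O(a^2)$. So on a centered ball containing $\Theta$, the map $S-T$ is $O(a^2)$-Lipschitz. It is $G$-invariant, hence also $O(a^2)$-Lipschitz for $\rho$. This gives
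\[
\|S(\theta)-S(\tau)\|\ge\|T(\theta)-T(\tau)\|-C\sigma^{-2}\rho(\theta,\tau).
\]
By compactness, $\|T(\theta)-T(\tau)\|$ has a positive lower bound over pairs in $\Theta$ with $\rho(\theta,\tau)\ge\eps$. Together with~\eqref{eq:fit}, this proves the first claim. Under~\eqref{eq:stable}, the right side is at least $c\rho(\theta,\tau)/2$ for large $\sigma$, which proves the second. \qed

\subsection{Proof of Corollary~\ref{cor:main}}
We verify~\eqref{eq:stable} with $k=3$. We also find a continuous path in $\Theta$ that leaves the orbit of its starting point $\theta$ and keeps the first two moments fixed. For each small $\eps$, such a path contains a point $\tau$ with $\rho(\theta,\tau)=3\eps$. Theorems~\ref{thm:lower} and~\ref{thm:upper} then apply.

For (a), the second moment gives the moduli $|\hat\theta_f|$. Put $u_f=\hat\theta_f/|\hat\theta_f|$. The third moment gives the ratios $u_1u_f/u_{f+1}$, whose product over $f\in\Z_d$ is $u_1^d$. A choice of $d$th root amounts to a choice of shift, and the ratios then determine all the phases. Each step is Lipschitz on $\Theta$, modulo shifts. For the path we rotate the phases of $\hat\theta_{\pm1}$ in opposite directions, as in~\cite{PWB19}.

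For (b), we use~\cite[Theorem~4.10]{FLS24}: if $N_0,\dots,N_L\ge4$, the first three projected moments have transcendence degree $p-3$. Equivalently, the Jacobian of $T$ has rank $p-3$ at a generic $\theta$. Its kernel is then the tangent space of the three-dimensional orbit, so $T$ is an immersion on a small slice transverse to that orbit. All nearby orbits meet the slice, and~\eqref{eq:stable} follows near $\theta$.

For the path, rotate the block of degree $L$ about a fixed axis and leave the other blocks unchanged. By Schur orthogonality this preserves the first two moments. The block of degree $1$ generically has rank three, so only the identity of $\mathrm O(3)$ fixes it. The path therefore leaves the orbit.

For (c), we add the main theorem of~\cite{BBE26}: if $N_\ell-N_{\ell+2}\ge3$ for all $\ell\le L$, the first three projected moments determine the $\mathrm O(3)$-orbit of a generic volume. Inequality~\eqref{eq:stable} now holds for nearby orbits by (b), and for all other pairs by compactness. \qed

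\section{Proof of Theorem~\ref{thm:dim}}\label{app:dim}

\subsection{The upper bound}
Define $v=(e^{ia\theta}-1)/(e^{ia}-1)$ entrywise, and let primes refer to a second signal $\tau\in\Theta_{d,B}$. We have $\|v-\theta\|_\infty\le CaB^2$, and $aB^2$ may be taken as small as we like. Hence $\|v\|\le3$, and by Parseval's identity the set
\[
\Gamma=\{f:|\hat v_f|^2\ge\kappa/(4d)\}
\]
contains at least $98\%$ of $\Z_d$. The map $\theta\mapsto v$ commutes with shifts and changes distances by a factor between $1/2$ and $2$.

Take the shift to be zero for the moment. After a successful exposure, the component of an electron along $\ket-$ is $-2^{-3/2}(e^{ia}-1)w$, where
\[
w=\ket*+\sum_f\hat v_f\ket f .
\]
Both electrons are therefore kept with probability at least $c/\sigma^4$. Let $\xi_j$ be the component of the unit vector $w\otimes w/\|w\|^2$ with total frequency $j$. A shift only multiplies each $\xi_j$ by a phase.

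After observing $j$, apply the measurement with elements $uu^*$, where $u$ is distributed as a standard complex Gaussian vector in that frequency sector. Whatever the shift, the outcome $(j,u)$ has density $|\langle u,\xi_j\rangle|^2$. The squared Hellinger distance between the outcome laws for $\theta$ and $\tau$ is
\[
\mathsf h^2=\sum_j\E_u\big(|\langle u,\xi_j\rangle|-|\langle u,\xi'_j\rangle|\big)^2 .
\]
Let $Y,Y'$ be standard complex Gaussians whose correlation has modulus $r$. By Gebelein's maximal correlation inequality, $|Y|$ and $|Y'|$ have correlation at most $r$. That is, $1-\E|Y||Y'|\ge(1-\pi/4)(1-r)$. Expanding the squares gives
\begin{equation}\label{eq:hell}
(1-\pi/4)\eta^2\le\mathsf h^2\le\eta^2,\qquad\text{where}\quad\eta^2=\min_{|\omega_j|=1}\sum_j\|\xi_j-\omega_j\xi'_j\|^2 .
\end{equation}

\begin{lemma}\label{lem:blr}
For $\theta,\tau\in\Theta_{d,B}$ we have $\eta\asymp\rho(\theta,\tau)$.
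\end{lemma}

\begin{proof}
Taking $\omega$ to be the character of the best shift gives $\eta\le C\rho(\theta,\tau)$. For the converse we may assume that $\eta$ is below a small absolute constant, since $\rho\le4$. Fix a minimizing $\omega$.

The $(*,*)$ coordinate shows that the normalizing factors $\|w\|^{-2}$ and $\|w'\|^{-2}$ differ by at most $\eta$. Both lie in $[1/10,1]$. The coordinates $(*,f)$ and $(e,f)$ then give
\begin{equation}\label{eq:coords}
\sum_f|\hat v_f-\omega_f\hat v'_f|^2\le C\eta^2,\qquad
\sum_{e,f}|\hat v_e\hat v_f-\omega_{e+f}\hat v'_e\hat v'_f|^2\le C\eta^2 .
\end{equation}
By the first bound we may replace $\hat v'_f$ by $\bar\omega_f\hat v_f$ in the second. This yields
\begin{equation}\label{eq:weighted}
\sum_{e,f}|\hat v_e|^2|\hat v_f|^2\,|\omega_e\omega_f-\omega_{e+f}|^2\le C\eta^2 .
\end{equation}
In particular, with $e,f$ uniform on $\Z_d$,
\begin{equation}\label{eq:test}
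\E_{e,f}\,\one_\Gamma(e)\one_\Gamma(f)\,|\omega_e\omega_f-\omega_{e+f}|^2\le C\eta^2 .
\end{equation}

We first locate the shift by the Fourier argument of~\cite{BCH96}. Expand $\omega=\sum_\chi c_\chi\chi$ in characters. At most $4\%$ of pairs lie outside $\Gamma^2$, so
\[
\sum_\chi|c_\chi|^2\Re c_\chi=\Re\E_{e,f}\,\omega_e\omega_f\bar\omega_{e+f}\ge0.92-C\eta^2\ge0.9 .
\]
Since $\sum_\chi|c_\chi|^2=1$, some $\chi$ has $\Re c_\chi\ge0.9$. After shifting $\tau$ we may assume that $\chi$ is trivial. Put $\mu=\E_f\omega_f$ and $V=\|\omega-\mu\|$, so that $\Re\mu\ge0.9$.

Next we show that $V\le C\eta$. Let $(M\omega)_e=|\Gamma|^{-1}\sum_{f\in\Gamma}\omega_{e+f}$ and $\beta=(M\omega)_0$. The operator $M$ fixes constants and has norm at most $0.02/0.98$ on functions of mean zero. Also $|\beta-\mu|\le0.04$, so $|\beta|\ge0.86$. Jensen's inequality in~\eqref{eq:test} gives $\|\one_\Gamma(\beta\omega-M\omega)\|\le C\eta$. With $\zeta=\mu/\beta$, we conclude that
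\[
\|\one_\Gamma(\omega-\zeta)\|\le V/40+C\eta,\qquad|\zeta|\le1.2 .
\]
For each $j$, at least $96\%$ of the pairs with $e+f=j$ lie in $\Gamma^2$. Moreover $|\omega_e\omega_f-\zeta^2|\le|\omega_e-\zeta|+1.2|\omega_f-\zeta|$. Using~\eqref{eq:test} again,
\[
V\le\|\omega-\zeta^2\|\le3\|\one_\Gamma(\omega-\zeta)\|+C\eta\le3V/40+C\eta .
\]
Thus $V\le C\eta$.

Now~\eqref{eq:test} gives $|\mu^2-\mu|\le C\eta$, so $\|\omega-1\|\le C\eta$. It follows that $|(M\omega)_e-1|\le C\eta$ for every $e$. Restricting~\eqref{eq:weighted} to $f\in\Gamma$ and applying Jensen's inequality gives $\sum_e|\hat v_e|^2|\beta\omega_e-(M\omega)_e|^2\le C\eta^2$. Hence $\sum_e|\hat v_e|^2|\omega_e-1|^2\le C\eta^2$. By~\eqref{eq:coords}, $\|v-v'\|\le C\eta$, and so $\rho(\theta,\tau)\le C\eta$.
\end{proof}

We finish with the theorem of Le Cam and Birg\'e~\cite{LC73,Bir83}. Suppose that, in a family of distributions, every Hellinger ball can be covered by $e^D$ balls of half its radius, where $D\ge1$. Then $N$ independent samples yield an estimate in the family with Hellinger error at most $C\sqrt{D/N}$, with probability at least $0.95$.

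By~\eqref{eq:hell} and Lemma~\ref{lem:blr}, $\mathsf h\asymp\rho$. Every $\rho$-ball lies in the image of a Euclidean ball of the same radius in $\R^d$, so $D=O(d)$. Thus $N=\lceil Cd/\eps^2\rceil$ kept pairs suffice, and $CN\sigma^4$ molecules supply them with probability at least $0.95$. \qed

\subsection{The lower bound}
We use Assouad's method. Choose $\theta^0\in\{\pm1\}^d\cap\Theta_{d,2}$ at distance at least $1$ from each of its nontrivial shifts. For large $d$, a random sign vector has these properties with positive probability. Indeed, the central limit theorem gives $\mathbb P(|\hat\theta^0_f|^2<\kappa/d)\le\kappa+o(1)$ uniformly for $f\ne0,d/2$, so Markov's inequality gives the spectral condition with probability at least $0.8$. Each squared distance to a shift has mean $2$, and falls below $1$ with probability at most $e^{-cd}$ by the bounded differences inequality.

Let $\mathcal F=\{f:0<f<d/2\}$ and $\delta=C_0\eps$, with $C_0$ a large constant. For $b\in\{\pm1\}^{\mathcal F}$, obtain $\theta^b$ by multiplying $\hat\theta^0_{\pm f}$ by $e^{\pm ib_f\delta}$ for each $f\in\mathcal F$. Each coordinate of $\theta^b-\theta^0$ is the sum of a deterministic term of size at most $3(1-\cos\delta)$ and a Rademacher sum of variance at most $2\delta^2$. Since $\delta\le c/\sqrt{\log d}$, Hoeffding's inequality shows that $\|\theta^b\|_\infty\le2$ for at least $99\%$ of the $b$. Call these vertices \emph{good}. Their signals belong to $\Theta_{d,B}$.

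Let $b^f$ be $b$ with coordinate $f$ reversed, and suppose that both are good. On $\Omega=\Z_d$, let $X$ and $X^f$ be the shifted signals $\theta^b$ and $\theta^{b^f}$. Let $W_f$ multiply the characters of frequency $\pm f$ by $e^{\mp2ib_f\delta}$ and fix the others. Then $W_f$ fixes $\one$ and maps the function $X(x)$ to $X^f(x)$. So the operator
\[
\Delta^f_x=X^f(x)W_f-W_fX(x)=X^f(x)(W_f-I)+\big(X^f(x)-X(x)\big)-(W_f-I)X(x)
\]
annihilates constants. Parseval's identity gives
\[
\sum_f\|(W_f-I)u\|^2\le4\delta^2\|u\|^2,\qquad\sum_f\|X^f-X\|_\infty^2\le16\delta^2 .
\]
Therefore $\sum_f(\Delta^f_x)^*\Delta^f_x\preceq C\delta^2Q_1$, where the sum is over the good neighbors of $b$.

Write $P_b$ for the output law under $\theta^b$. The reversed edge carries $W_f^*$, so the primed term in Lemma~\ref{lem:compare} is the unprimed term of that edge. Summing over edges and applying Lemma~\ref{lem:analytic} at each good vertex, we obtain
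\begin{equation}\label{eq:edges}
\E_b\sum_{f\in\mathcal F}\one\{b,b^f\text{ good}\}\,\TV(P_b,P_{b^f})^2\le Cn\delta^2\sigma^{-4}.
\end{equation}

Let $\mathcal F_1=\{f\in\mathcal F:|\hat\theta^0_f|^2\ge\kappa/d\}$, so that $|\mathcal F_1|\ge d/3$. All the $\theta^b$ are within $\delta\le1/4$ of $\theta^0$. Hence
\[
\rho(\theta^b,\theta^{b'})^2=\|\theta^b-\theta^{b'}\|^2\ge\frac{\kappa\delta^2}{d}\,\#\{f\in\mathcal F_1:b_f\ne b'_f\}.
\]
Round an estimate to the nearest vertex $\tilde b$. If the estimate has error at most $\eps$ and $C_0$ is large, then $\tilde b$ is wrong on at most a tenth of $\mathcal F_1$. For a microscope that succeeds on $\Theta_{d,B}$, and for uniform $b$ and $f\in\mathcal F_1$, we get $\mathbb P(\tilde b_f\ne b_f)\le0.1+0.1+0.01$. This probability is also at least $\frac12(1-\E\,\TV(P_b,P_{b^f}))$, so $\E\,\TV(P_b,P_{b^f})\ge0.58$. Edges with an endpoint that is not good contribute at most $0.02$. The left side of~\eqref{eq:edges} is therefore at least $cd$, and $n\ge cd\sigma^4/\eps^2$. \qed

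\section{Proof of Theorem~\ref{thm:nodamage}}

For the lower bound, take two orbits in $\Theta$ whose moments agree below order $k$. The acceptance probability of a test depends on $X_m$ through at most $2Q$ unitary factors. By the Leibniz rule, its $k$th derivative in a direction $z$ is at most $(2Q\varphi\|z\|_\infty)^k$ in absolute value. Taylor's theorem shows that changing the law of one $X_m$ from one hypothesis to the other changes the average acceptance probability by at most $2(2B/\sigma)^k/k!$. Changing the molecules one at a time gives $n\ge c\sigma^k$.

For the upper bound, use exposures of $t_0=\lfloor Q/k\rfloor$ passes, so that $a\asymp1/\sigma$ and $q=1$. As in Appendix~\ref{app:upper}, it is enough to estimate each entry of $T$ to a fixed accuracy. Lemma~\ref{lem:count} does this with $O(\sigma^k)$ molecules, except for the entries of $T^{(k)}$ when $k=2l+1$ is odd.

For the entry $(x_1,\dots,x_k)$, encode a qubit in the span of $\ket+^{\otimes k}$ and $\ket-^{\otimes k}$. Let $\mathsf Z_j=\operatorname{diag}(1,-1)$ act on the $j$th qubit, and put $\bar{\mathsf Z}=\prod_j\mathsf Z_j$. Using one molecule, apply $V_{x_j}$ to the $j$th qubit for each $j$. With $\alpha_j=aX(x_j)/2$, the resulting operator is, up to a phase,
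\[
\sum_{J\subset\{1,\dots,k\}}c_J\prod_{j\in J}\mathsf Z_j,\qquad c_J=(-i)^{|J|}\prod_{j\in J}\sin\alpha_j\prod_{j\notin J}\cos\alpha_j .
\]
Measure the syndrome, which identifies the pair $\{J,J^c\}$, and undo the errors in the smaller set. On the code space, the Kraus operators are $c_J+c_{J^c}\bar{\mathsf Z}$ for $|J|\le l$. In the eigenbasis of $\bar{\mathsf Z}$, they multiply the off-diagonal entry of the density matrix by
\[
\lambda(X)=\sum_{|J|\le l}(c_J+c_{J^c})\overline{(c_J-c_{J^c})}
=1-2\sum_{|J|>l}|c_J|^2-i\,4^{-l}\binom{2l}{l}\prod_{j=1}^k\sin aX(x_j).
\]
Here we used $\sum_J|c_J|^2=1$ and $\sum_{r\le l}(-1)^r\binom kr=(-1)^l\binom{2l}l$. With $\beta=4^{-l}\binom{2l}l$, it follows that
\[
\E\lambda(X)=1-i\beta a^kT^{(k)}_{x_1\dots x_k}+O(a^{k+1}).
\]
Repeat this on $\lfloor c_0a^{-k}\rfloor$ fresh molecules, where $c_0\beta B^k\le1$. By independence, the off-diagonal entry is multiplied by
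\[
\exp\big(-ic_0\beta\,T^{(k)}_{x_1\dots x_k}\big)+O(a).
\]
Start from an equal superposition of the two eigenstates. A number of such runs that does not depend on $\sigma$ then determines this phase, and hence the entry of $T^{(k)}$, to any fixed accuracy for large $\sigma$. \qed

\end{document}
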